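# Unbalanced Zero–One Matrices Nearly Meeting the Kővári–Sós–Turán Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Kővári–Sós–Turán bound, an $m\times n$ zero–one matrix without an $s\times t$ all-one submatrix has at most $((t-1)^{1/s}+o(1))\,mn^{1-1/s}$ ones when $m/n^{1/s}\to\infty$. For $s\in\{2,3\}$ and $m$ much larger than $n^{2/s}$, the known constructions miss this constant by a factor that tends to $2^{1/s}$ as $t$ grows. This paper removes that factor for all $m=o(n^{3/s})$ and all large $n$. The main ingredient is a family of elliptic quadrics in characteristic two, of size independent of the field, to which no line is secant much more than half of the time. We also show that, when $t-1$ is a power of two, Nikiforov's constant $\sqrt{t-2}$ for $s=2$ is best possible. For these $t$, this determines the weight beyond which constant-weight codes with intersections less than $t$ have at most linear size.

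## I. Introduction

The problem of Zarankiewicz [1] asks how many ones a matrix can have without containing a given all-one submatrix. It is a basic question of extremal graph theory [2], and it includes the problem of finding large constant-weight codes. Its order of magnitude is known in many cases, but its leading constant is known in few.

All matrices in this paper have entries in $\{0,1\}$. The *weight* of a row is its number of ones. A matrix is *$(s,\lambda)$-free* if any $s$ rows have a common one in at most $\lambda$ columns. The largest number of ones in an $(s,\lambda)$-free $m\times n$ matrix is the *Zarankiewicz number* $z(m,n;s,t)$, where $t=\lambda+1$. As usual, $A(n,d,w)$ is the largest size of a binary code of length $n$, distance $d$ and constant weight $w$. For $w>\lambda$, a code of distance $2w-2\lambda$ is the same thing as a $(2,\lambda)$-free matrix whose rows have weight $w$.

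The parameters $s$ and $\lambda$ are fixed, and $o(\cdot)$ refers to $n\to\infty$. The following bound is due to Nikiforov [3]. The case $k=0$ is the bound of Kővári, Sós and Turán [4], and the first improvement of this kind was found by Füredi [5].

**Proposition 1** (Nikiforov [3]). *For $s,t\ge2$ and every integer $0\le k\le t-2$,*
$$z(m,n;s,t)\le (t-k-1)^{1/s}\,mn^{1-1/s}+(s-1)n^{1+k/s}+km .$$

To compare leading constants, we put
$$\zeta_s(m,n,\lambda)=\frac{z(m,n;s,\lambda+1)^s}{m^s\,n^{s-1}} .$$
Proposition 1 gives $\zeta_s\le\lambda+o(1)$ when $m/n^{1/s}\to\infty$. If also $m=o(n^{2/s})$, then equality is easy to obtain: index the rows by points of the affine plane over a prime field, index the columns by polynomials of degree less than $s$, and repeat every column $\lambda$ times. For $s=2$, the constructions of Mörs [6] and Füredi [7] give equality up to $m=n$.

### A. Problem Status and Contribution

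Much less is known about the constant once $m/n^{2/s}\to\infty$. Results on the order of magnitude in unbalanced ranges can be found in [8], [9].

For $\lambda=2$ and $m=o(n^{3/s})$, the answer is $\zeta_s=1+o(1)$ when $s\in\{2,3\}$. The lower bound comes from quadratic polynomials if $s=2$, and from Brown's graph [10] if $s=3$. Repeating columns gives $\zeta_s\ge\lfloor\lambda/2\rfloor-o(1)$ for every $\lambda$. Alon, Rónyai and Szabó [11] obtained $\zeta_3\ge\lambda/2-o(1)$ even for square matrices, when $\lambda/2$ is a perfect square. We know of no earlier lower bound above $\lambda/2$ in this range. The upper and lower bounds on $\zeta_s$ are thus about a factor of two apart for large $\lambda$.

We show that the upper bound is the correct one for unbalanced matrices. Let $\sigma(\lambda)$ be the number of ones in the binary expansion of $\lambda$.

**Main Theorem.** *Fix $\lambda\ge2$ and $s\in\{2,3\}$, and let $1\le m\le\frac16(n/\lambda)^{3/s}$.*

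1. *For all sufficiently large $n$,*
$$\zeta_2(m,n,\lambda)\ge\lambda-17\lambda^{3/4},\qquad \zeta_3(m,n,\lambda)\ge\lambda-22\lambda^{11/12}.$$
2. *For infinitely many $n$, with an absolute constant $C$,*
$$\zeta_2(m,n,\lambda)\ge\lambda-\sigma(\lambda)-o(1),\qquad \zeta_3(m,n,\lambda)\ge\lambda-C\lambda^{3/4}.$$

*In particular, if $m/n^{1/s}\to\infty$ and $m=o(n^{3/s})$, then for all sufficiently large $n$,*
$$z(m,n;s,t)=\bigl(1+O(t^{-1/12})\bigr)\,t^{1/s}\,mn^{1-1/s},$$
*where the implied constant is absolute.*

For $s=3$, the range includes matrices of bounded aspect ratio. It does not include square matrices, so the theorem does not improve the bounds on $\mathrm{ex}(n,K_{3,t})$.

Section II records the upper bounds that we need. Section III reduces the problem to finding families of quadrics that meet every line evenly. Section IV treats $s=2$, where Denniston's maximal arcs [12] supply such families. Section V constructs new families for $s=3$.

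## II. Upper Bounds

Taking $k=0$ and $k=1$ in Proposition 1 gives the following.

**Proposition 2.** *Let $\lambda\ge2$. If $m/n^{1/s}\to\infty$, then $\zeta_s(m,n,\lambda)\le\lambda+o(1)$. If $m/n^{2/s}\to\infty$, then $\zeta_s(m,n,\lambda)\le\lambda-1+o(1)$.*

For $s=2$, these bounds can be read in terms of codes. Let $w=\lceil\sqrt{cn}\rceil$, where $c>0$ is fixed. Johnson's bound [13] shows that $A(n,2w-2\lambda,w)$ is bounded when $c>\lambda$. The next threshold is
$$\theta(\lambda)=\inf\{c>0: A(n,2w-2\lambda,w)=O(n)\}.$$

**Proposition 3.** *For every $\lambda\ge2$, we have $\theta(\lambda)\le\lambda-1$.*

*Proof.* By Proposition 1 with $k=1$, a code of size $m$ satisfies
$$m\bigl(w-\sqrt{(\lambda-1)n}-1\bigr)\le n^{3/2}.$$
If $c>\lambda-1$, the factor in brackets is at least a positive constant times $\sqrt n$ for large $n$. Hence $m=O(n)$. ∎

## III. A Geometric Construction

From now on, $s\in\{2,3\}$ and $q=2^h$. A *quadric* of $\mathrm{PG}(s,q)$ means a nondegenerate conic if $s=2$, and an elliptic quadric if $s=3$. We use the following standard facts [14], [15]. A quadric has $q^{s-1}+1$ points, no three of them are collinear, and at most $q^{s-2}+1$ of them lie in a hyperplane.

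**Definition 1.** An *$(a,\rho)$-family* in $\mathrm{PG}(s,q)$ is a list $\mathcal Q_1,\dots,\mathcal Q_a$ of quadrics, with repetitions allowed, such that every line $L$ satisfies
$$\sum_{i=1}^a|L\cap\mathcal Q_i|\le\rho .$$

Joining an $(a,\rho)$-family and an $(a',\rho')$-family gives an $(a+a',\rho+\rho')$-family.

**Example 1.** Any list of $a$ quadrics is an $(a,2a)$-family, although the sum in Definition 1 is about $a$ for an average line. This is the source of the factor of two. Our aim is to make $\rho/a$ close to one while keeping $a$ independent of $q$.

With $s=3$ and $a=D=1$, the next construction is essentially the projective norm graph of [11]. The sets of size $D$ take the place of the subgroups used in [7], [11].

**Proposition 4.** *Suppose that there is an $(a,\rho)$-family in $\mathrm{PG}(s,q)$, and let $D$ be an integer with $1\le D<q$. Then there is an $(s,D^s\rho)$-free matrix with $q^2\lfloor(q-1)/D\rfloor$ rows and $aq^s$ columns, in which every row has weight at least $Daq^{s-2}(q-1)$.*

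*Proof.* Choose a set $X$ of $q^2$ vectors in $\mathbb F_q^{s+1}$, any $s$ of which are linearly independent. For $s=2$, take representatives of distinct points. For $s=3$, take representatives of distinct points of a quadric. Let $\mathcal S$ be a collection of $\lfloor(q-1)/D\rfloor$ disjoint $D$-subsets of $\mathbb F_q\setminus\{0\}$.

The rows are the pairs $(x,S)\in X\times\mathcal S$. The columns are the pairs $(i,y)$, where $y$ is a nonzero vector representing a point of $\mathcal Q_i$. The entry is one exactly when $x\cdot y\in S$. There are $a(q^{s-1}+1)(q-1)\le aq^s$ columns, and we append zero columns to reach $aq^s$.

Each $\mathcal Q_i$ has at least $q^{s-1}-q^{s-2}$ points outside the hyperplane $x\cdot y=0$. Each such point has exactly $D$ representatives $y$ with $x\cdot y\in S$. This proves the bound on the weights.

Now take distinct rows $(x_1,S_1),\dots,(x_s,S_s)$. If two of the $x_k$ are equal, then the corresponding sets are disjoint, and the rows have no common one. Otherwise the $x_k$ are linearly independent. For each of the $D^s$ choices of $b_k\in S_k$, the solutions of
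$$x_k\cdot y=b_k\qquad(1\le k\le s)$$
form an affine line $y_0+\mathbb F_qv$. No two solutions are proportional, because $b_1\ne0$. So they represent distinct points of the projective line $\langle y_0,v\rangle$, and they account for at most $\rho$ columns. ∎

Powers of two are sparse, so Proposition 4 does not immediately cover all $n$. We fill the gaps by trading the size of $D$ against the number of times that the family is repeated.

**Proposition 5.** *Let $a\le\rho$, and suppose that $\mathrm{PG}(s,q)$ has an $(a,\rho)$-family for every sufficiently large power of two $q$. Let $U$ be a positive integer with $\lambda\ge2^sU^{s+1}\rho$. Then for all sufficiently large $n$ and all $m\le\frac16(n/\lambda)^{3/s}$,*
$$\zeta_s(m,n,\lambda)\ge\Bigl(\frac U{U+1}\Bigr)^{3s-1}\,\frac a\rho\,\lambda .$$

*Proof.* Put $\eta=U/(U+1)$. Let $q$ be the largest power of two with $Uaq^s\le n$, and define
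$$g=\Bigl\lfloor\frac n{aq^s}\Bigr\rfloor,\qquad D=\Bigl\lfloor\Bigl(\frac\lambda{g\rho}\Bigr)^{1/s}\Bigr\rfloor .$$
Then $U\le g<2^sU$, and the hypothesis on $\lambda$ gives $D\ge U$. Therefore
$$\eta n\le gaq^s\le n,\qquad \eta^s\lambda\le D^sg\rho\le\lambda. \tag{1}$$
Since $n$ is large, we may assume that $q\ge2D\ge U+1$.

Repeat the family $g$ times, apply Proposition 4, and append zero columns to reach $n$. By (1), the matrix is $(s,\lambda)$-free. Every row has weight at least $w=\eta Dgaq^{s-1}$, and
$$w^s=\eta^s\cdot D^sga\cdot(gaq^s)^{s-1}\ge\eta^{3s-1}\,\frac a\rho\,\lambda\, n^{s-1}.$$

It remains to count the rows. By (1) and $a\le\rho$, we have $(q/D)^s\ge\eta n/(D^sga)\ge n/(2\lambda)$. Hence
$$q^2\Bigl\lfloor\frac{q-1}D\Bigr\rfloor\ge\frac{q^3}{2D}\ge\frac12\Bigl(\frac qD\Bigr)^3\ge\frac12\Bigl(\frac n{2\lambda}\Bigr)^{3/s}\ge\frac16\Bigl(\frac n\lambda\Bigr)^{3/s}.$$
Keeping any $m$ rows gives $\zeta_s(m,n,\lambda)\ge w^s/n^{s-1}$. ∎

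For special $n$, nothing is lost to rounding. Suppose that there is an $(a,\rho)$-family with $a\le\rho\le\lambda$, and let $n=aq^s$. Then Proposition 4 with $D=1$ gives
$$\zeta_s(m,n,\lambda)\ge a(1-1/q)^s\qquad\text{for all }m\le q^2(q-1). \tag{2}$$
This range contains every $m\le\frac16(n/\lambda)^{3/s}$.

## IV. Constructions for $s=2$

The following result is due to Denniston [12]. We include the short proof.

**Lemma 1.** *If $r$ is a power of two and $2\le r\le q$, then $\mathrm{PG}(2,q)$ has an $(r-1,r)$-family.*

*Proof.* Let $N$ be an anisotropic quadratic form on $\mathbb F_q^2$. Its polar form $B$ is alternating and nondegenerate. Let $K$ be an additive subgroup of $\mathbb F_q$ of order $r$, and take the conics
$$N(y_1,y_2)=ky_3^2,\qquad k\in K\setminus\{0\}.$$
The line $y_3=0$ meets none of them. A line through their common nucleus $(0,0,1)$ meets each of them once.

On any other line, the points with $y_3=1$ are $(p+\tau v,1)$, where $\tau\in\mathbb F_q$ and the vectors $p,v$ are independent. We have
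$$N(p+\tau v)=N(p)+B(p,v)\tau+N(v)\tau^2,$$
with $B(p,v)\ne0$ and $N(v)\ne0$. So this function of $\tau$ is two-to-one onto a coset of a subgroup of index two. The coset does not contain $0$, because $N$ is anisotropic. It therefore contains at most half of $K$, and the line meets the conics in at most $r$ points in total. ∎

**Proposition 6.** *Both parts of the Main Theorem hold for $s=2$.*

*Proof.* Part 1 is trivial if $\lambda<64$. Otherwise let $r\ge2$ be the largest power of two with $4r^4\le\lambda$, so that $r>(\lambda/64)^{1/4}$. Apply Proposition 5 with $(a,\rho)=(r-1,r)$ and $U=r$. This gives
$$\zeta_2\ge(1-6/r)\lambda\ge\lambda-17\lambda^{3/4}.$$

For part 2, write $\lambda$ as a sum of distinct powers of two. Join the families of Lemma 1 for the summands other than $1$. The result is a $(\lambda-\sigma(\lambda),\lambda)$-family for every $q\ge\lambda$. Now apply (2). ∎

**Corollary 1.** *For every $\lambda\ge2$,*
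$$\lambda-\sigma(\lambda)\le\theta(\lambda)\le\lambda-1.$$
*If $\lambda$ is a power of two, then $\theta(\lambda)=\lambda-1$. In that case, for $n=(\lambda-1)q^2$, $m\le q^2(q-1)$ and $m/n\to\infty$,*
$$z(m,n;2,\lambda+1)=\bigl(\sqrt{\lambda-1}+o(1)\bigr)\,m\sqrt n .$$

*Proof.* Let $a=\lambda-\sigma(\lambda)$ and $n=aq^2$. The matrix used for part 2 has $q^2(q-1)$ rows, each of weight at least $a(q-1)$. If $c<a$ and $q$ is large, we can delete ones until every row has weight $\lceil\sqrt{cn}\rceil$. This gives codes whose size has order $n^{3/2}$, so $\theta(\lambda)\ge a$. The other assertions follow from (2) and Propositions 2 and 3. ∎

## V. Constructions for $s=3$

Denniston's conics share a nucleus, as do the conics in Mathon's generalization [16]. In three dimensions we use quadrics that share a polar form. Whether a line is secant to such a quadric is decided by a quadratic Boolean function of the quadric's coefficients. We show that, for every line, this function is nearly balanced on a fixed set of coefficients.

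### A. Quadrics with a Common Polar Form

Let $\mathrm{Tr}$ be the trace from $\mathbb F_q$ to $\mathbb F_2$, and put $\chi(x)=(-1)^{\mathrm{Tr}(x)}$. For $c\in\mathbb F_q^4$, define
$$Q_c(y)=y_1y_2+y_3y_4+c_1y_1^2+c_2y_2^2+c_3y_3^2+c_4y_4^2 ,$$
and let $\mathcal Q_c$ be its set of zeros in $\mathrm{PG}(3,q)$. All these forms have the same nondegenerate polar form
$$B(u,v)=p_{12}+p_{34},\qquad\text{where }p_{ik}=u_iv_k+u_kv_i .$$
By the classification of quadratic forms in characteristic two [14], $\mathcal Q_c$ is an elliptic quadric if and only if
$$\varepsilon(c):=\chi(c_1c_2+c_3c_4)=-1 .$$

We identify lines with two-dimensional subspaces of $\mathbb F_q^4$. A line is *isotropic* if $B$ vanishes on it. If $L$ is not isotropic, then it has a basis $u,v$ with $B(u,v)=1$, and we put
$$\varepsilon_L(c)=\chi\bigl(Q_c(u)Q_c(v)\bigr).$$
In this case $\mathbb F_q^4=L\oplus L^\perp$, and the line $L^\perp$ is not isotropic either.

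**Lemma 2.** *Let $L$ be a line and let $c\in\mathbb F_q^4$.*

1. *If $L$ is isotropic and $\varepsilon(c)=-1$, then $|L\cap\mathcal Q_c|=1$.*
2. *If $L$ is not isotropic, then $|L\cap\mathcal Q_c|=1+\varepsilon_L(c)$ and $\varepsilon(c)=\varepsilon_L(c)\,\varepsilon_{L^\perp}(c)$.*

*Proof.* On an isotropic line, $Q_c$ is the square of a linear form. This form is nonzero, because an elliptic quadric contains no line. This proves part 1.

For part 2, put $\alpha=Q_c(u)$ and $\beta=Q_c(v)$. Then
$$Q_c(xu+yv)=\alpha x^2+xy+\beta y^2 .$$
This form has two projective zeros if $\mathrm{Tr}(\alpha\beta)=0$, and none otherwise.

Since $\chi(\beta y^2)=\chi(\sqrt\beta\,y)$, summing first over $y$ gives
$$\sum_{x,y\in\mathbb F_q}\chi(\alpha x^2+xy+\beta y^2)=q\,\chi(\alpha\beta).$$
So the sum of $\chi\circ Q_c$ over $\mathbb F_q^4=L\oplus L^\perp$ equals $q^2\varepsilon_L(c)\varepsilon_{L^\perp}(c)$. Splitting the coordinates into $\{1,2\}$ and $\{3,4\}$ shows that the same sum equals $q^2\varepsilon(c)$. ∎

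Let $B(u,v)=1$. Expanding the product gives
$$Q_c(u)Q_c(v)=Q_0(u)Q_0(v)+\sum_i(\alpha_ic_i+\beta_ic_i^2)+\sum_{i<k}p_{ik}^2\,c_ic_k, \tag{3}$$
where $\alpha_i$ and $\beta_i$ depend only on $u$ and $v$. The coefficients in (3) vary with the line, but they always satisfy
$$p_{12}^2+p_{34}^2=1. \tag{4}$$
A small example shows how this relation is used.

**Example 2.** Fix $\delta\in\mathbb F_q$ with $\mathrm{Tr}(\delta)=1$. Take the six vectors $c=(e_1,\delta e_2,e_3,\delta e_4)$, where $e_1e_2e_3e_4$ runs over the binary words
$$1100,\quad1110,\quad1101,\quad0011,\quad1011,\quad0111 .$$
Each of them has $\varepsilon(c)=-1$. Every position holds a one in four of the words. Each of the pairs $\{1,2\}$ and $\{3,4\}$ holds two ones in three of the words, and every other pair does so in two. By (3) and (4),
$$\sum_cQ_c(u)Q_c(v)=\delta(p_{12}^2+p_{34}^2)=\delta .$$
Hence $\prod_c\varepsilon_L(c)=-1$, and every non-isotropic line misses at least one of the six quadrics. By Lemma 2, they form a $(6,10)$-family. Thus $\zeta_3(m,6q^3,10)\ge6-o(1)$ for $m\le q^2(q-1)$, which already exceeds $\lambda/2=5$.

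### B. Nearly Balanced Families

Let $1\le j\le h$ and $r=2^j$. Choose $\mathbb F_2$-subspaces $K,K'\subseteq\mathbb F_q$ of dimension $j$ such that the pairing $\mathrm{Tr}(xy)$ on $K\times K'$ is nondegenerate. For instance, take the spans of the first $j$ elements of a basis and of its trace-dual basis. Put
$$\Lambda=K\times K'\times K\times K'.$$
For $p\in\mathbb F_q$, let $\mathrm{rk}(p)$ be the rank of the pairing $\mathrm{Tr}(pxy)$ on $K\times K'$, and define
$$\kappa=\min_{p\in\mathbb F_q}\max\{\mathrm{rk}(p),\mathrm{rk}(1+p)\}.$$
The pairings for $p$ and $1+p$ add up to a pairing of rank $j$. Therefore
$$\kappa\ge\lceil j/2\rceil. \tag{5}$$

**Lemma 3.** *For every non-isotropic line $L$,*
$$\Bigl|\sum_{c\in\Lambda}\varepsilon_L(c)\Bigr|\le r^42^{-\kappa}.$$

*Proof.* By (4), one of $\mathrm{rk}(p_{12}^2)$ and $\mathrm{rk}(p_{34}^2)$ is at least $\kappa$. By symmetry, assume that it is the first.

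Fix $c_3$ and $c_4$. Squaring is additive, so (3) gives
$$\mathrm{Tr}\bigl(Q_c(u)Q_c(v)\bigr)=\mathrm{Tr}(p_{12}^2c_1c_2)+\varphi(c_1)+\psi(c_2),$$
where $\varphi$ is a function on $K$ and $\psi$ is an $\mathbb F_2$-linear functional on $K'$.

For a given $c_1$, the sum of $\varepsilon_L(c)$ over $c_2\in K'$ vanishes unless the functional $c_2\mapsto\mathrm{Tr}(p_{12}^2c_1c_2)$ equals $\psi$. This happens for at most $r2^{-\kappa}$ elements $c_1\in K$, and for each of them the sum has absolute value $r$. Summing over the $r^2$ choices of $(c_3,c_4)$ proves the lemma. ∎

**Proposition 7.** *Let $r=2^j$ with $1\le j\le h$, and put $a=(r^4-r^2)/2$. Then $\mathrm{PG}(3,q)$ has an $\bigl(a,\;a+r^42^{-\lceil j/2\rceil}\bigr)$-family. If $j$ divides $h$, then it has an $(a,\;a+r^3)$-family.*

*Proof.* Let $E=\{c\in\Lambda:\varepsilon(c)=-1\}$, and take the quadrics $\mathcal Q_c$ with $c\in E$. Nondegeneracy of the pairing gives $\sum_{x\in K,\,y\in K'}\chi(xy)=r$. Hence $\sum_{c\in\Lambda}\varepsilon(c)=r^2$, and $|E|=a$.

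By Lemma 2, an isotropic line meets each of these quadrics once. For any other line $L$, the same lemma gives
$$
\begin{aligned}
\sum_{c\in E}|L\cap\mathcal Q_c|
&=a+\sum_{c\in\Lambda}\frac{1-\varepsilon(c)}2\,\varepsilon_L(c)\\
&=a+\frac12\sum_{c\in\Lambda}\varepsilon_L(c)-\frac12\sum_{c\in\Lambda}\varepsilon_{L^\perp}(c).
\end{aligned}
$$
By Lemma 3, applied to $L$ and to $L^\perp$, this is at most $a+r^42^{-\kappa}$. The first assertion now follows from (5).

Suppose that $j$ divides $h$. Let $T$ be the trace from $\mathbb F_q$ to $\mathbb F_r$, and choose $\delta$ with $T(\delta)=1$. Take $K=\mathbb F_r$ and $K'=\delta\mathbb F_r$. For $x,y\in\mathbb F_r$,
$$\mathrm{Tr}(p\,x\,\delta y)=\mathrm{Tr}_{\mathbb F_r/\mathbb F_2}\bigl(T(p\delta)\,xy\bigr).$$
So $\mathrm{rk}(p)=j$ whenever $T(p\delta)\ne0$, and in particular for $p=1$. Since $T(p\delta)+T((1+p)\delta)=1$, we obtain $\kappa=j$. ∎

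**Proposition 8.** *Both parts of the Main Theorem hold for $s=3$.*

*Proof.* Part 1 is trivial if $\lambda<2^{12}$. Otherwise let $R=2^i\ge2$ be the largest power of two with $R^{12}\le\lambda$. Apply Proposition 7 with $j=2i-1$, so that $r=R^2/2$ and $2^{\lceil j/2\rceil}=R$. For every $q\ge r$ we obtain an $(a,\rho)$-family with $\rho=a+r^4/R$. Since $3r^4/8\le a\le r^4/2$,
$$\frac a\rho\ge1-\frac3R,\qquad \rho\le r^4=\frac{R^8}{16}.$$
Thus $8R^4\rho\le\lambda$, and Proposition 5 applies with $U=R$. As $R>\lambda^{1/12}/2$, it gives
$$\zeta_3\ge(1-11/R)\lambda\ge\lambda-22\lambda^{11/12}.$$

For part 2, put
$$a_j=\frac{16^j-4^j}2,\qquad \rho_j=a_j+8^j .$$
Then $\rho_1=14$, $\rho_j\ge16^j/2$ and $\rho_{j+1}\le16\rho_j$. We may assume that $\lambda\ge14$. Let $J$ be the largest index with $\rho_J\le\lambda$. The greedy algorithm writes
$$\lambda=e_0+\sum_{j=1}^Je_j\rho_j,$$
with integers $0\le e_0<14$ and $0\le e_j<16$.

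Let $h$ be any multiple of $J!$. By Proposition 7, there is an $(a_j,\rho_j)$-family for each $j\le J$. Joining $e_j$ copies of each gives an $(a,\lambda)$-family with
$$\lambda-a=e_0+\sum_{j=1}^Je_j8^j\le14+18\cdot8^J\le14+18(2\lambda)^{3/4}.$$
Now apply (2) with $q$ large. ∎

## VI. Conclusion

We have constructed families of elliptic quadrics in $\mathrm{PG}(3,2^h)$ that meet all lines almost evenly and whose size does not grow with $h$. Together with Denniston's arcs, they show that the Kővári–Sós–Turán constant is correct up to a factor tending to one as $t\to\infty$, for $s\in\{2,3\}$ and $n^{1/s}\ll m\ll n^{3/s}$. The lower bounds of the Main Theorem are Propositions 6 and 8, and its last assertion follows by combining them with Proposition 2.

Our method leaves open the square case for $s=3$, the exact constant for a general fixed $t$, and the value of $\theta(\lambda)$ when $\lambda$ is not a power of two.
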